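\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Rad}{\operatorname{Rad}}

\title{Weight functions for Koornwinder quasi-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D52, 33D80, 20C08}
\keywords{Koornwinder (quasi-)polynomial, double affine Hecke algebra, Harish-Chandra series, (bi-)orthogonality, matrix-valued weight function}

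\begin{document}

\begin{abstract}
We extend the integral bi-orthogonality relations and the diagonal term evaluations of the non-symmetric Koornwinder polynomials to every module over the double affine Hecke algebra of type $C^\vee C_n$ which has simple spectrum and is generated by an eigenvector. This covers the Koornwinder quasi-polynomials. The weights are matrix-valued and are built from Harish-Chandra series. They are integrated over at most $2^nn!$ tori, without residue terms, for $0<|q|<1$ and arbitrary non-zero values of the five Hecke parameters. Under an explicit inequality one torus suffices. For the symmetric quasi-polynomials we obtain a positive matrix-valued analogue of Koornwinder's orthogonality measure.
\end{abstract}

\maketitle

\section{Introduction}

Noumi \cite{N} and Sahi \cite{Sa} placed Koornwinder's \cite{K} polynomials within the theory of Cherednik \cite{C2} and Macdonald \cite{M}, by means of the polynomial representation of the double affine Hecke algebra $\cH$ of type $C^\vee C_n$. Stokman \cite[thm. 8.10]{S1} proved that the non-symmetric Koornwinder polynomials are bi-orthogonal for an explicit weight function on the compact torus, and that the diagonal terms are ratios of residues of the dual weight function. His parameters are generic, with $0<q,t<1$ and with Askey-Wilson parameters $a,b,c,d$ inside the unit disc.

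Two kinds of extension are known. The first keeps the polynomials and enlarges the parameter domain by adding integrals over smaller tori. See \cite{S0} for the symmetric Koornwinder polynomials, and Cherednik \& Hicks \cite{CH} for reduced root systems and $|t|>1$. The second changes the representation. Sahi, Stokman \& Venkateswaran \cite{SSV} realized a family of induced modules on spaces of quasi-polynomials, and Stokman \cite{S3} did so in type $C^\vee C_n$. The eigenfunctions depend on up to $n$ additional parameters. Orthogonality relations and norm formulas for such modules are known for reduced root systems \cite{C2}, \cite{CH}, \cite{SSV}, but they refer to a form which is defined algebraically. Integral formulas for induced modules are mentioned in the introduction of \cite{CH} as lying beyond that paper. To our knowledge no weight function for the quasi-polynomials has been found.

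This paper supplies the weight function. We treat every $\cH$-module with simple spectrum which is generated by an eigenvector, for $0<|q|<1$ and without further conditions on the parameters. The main result, theorem \ref{main}, gives the bi-orthogonality relations, the diagonal terms and the inversion formula for a sum of $2^nn!$ integrals over $n$-dimensional tori. Each integral carries a meromorphic matrix weight of rank at most one, with explicit denominator. When the inequality \eqref{small} holds, the tori can be taken equal, and the resulting single weight function is unique. The polynomial representation gives back Stokman's theorem, together with a version of it which needs no bounds on $t,a,b,c,d$ and has no residue terms (corollary \ref{pol}). After symmetrization we obtain a matrix weight on the compact torus, which is positive semi-definite on an open set of the $n+6$ real parameters (theorem \ref{sym}).

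The method is to let Noumi's operators act on tuples of formal series, one series for each Weyl chamber. Two such modules are dual under a constant term pairing, and we show that the algebraic form is one of their matrix coefficients. The eigenvectors in these modules are non-symmetric Harish-Chandra series. For a regular spectral point the two series in the weight function are determined by a triangular recursion. For a non-regular point we prove their existence within specified finite-dimensional spaces, but give no closed formula.

Several ingredients are borrowed. Section 3 adapts Cherednik's \cite{C2} intertwiner method. Its product formula is the expected one (cf. \cite{CH}, \cite{SSV}, \cite{S3}), and we prove it because we need it for non-generic parameters. Eigenfunctions with one series per chamber appear in type $A$ in the work of Mironov, Morozov \& Popolitov \cite{MMP}. Convergence and poles are derived from Cherednik's \cite{C1} quantum Knizhnik-Zamolodchikov equations, following van Meer \& Stokman \cite{vMS} and \cite{S2}. The use of tori deep inside a chamber is motivated by Opdam's \cite{O} formula for the trace of an affine Hecke algebra and by Chalykh \& Etingof's \cite{CE} orthogonality relations for Baker-Akhiezer functions. Matrix weights for degenerate Cherednik algebras were obtained, by other methods, by Dunkl \cite{D} and Shelley-Abrahamson \cite{SA}.

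\section{The affine root system and the double affine Hecke algebra}

This section fixes the conventions, which are those of \cite{S1}. Let $n\geq2$ and let $\Lambda=\Z^n$, with standard basis $\{\epsilon_i\}$ and scalar product $\lambda\cdot\mu$. Let $\Sigma=\{\pm2\epsilon_i\}\cup\{\pm\epsilon_i\pm\epsilon_j\}_{i<j}$ and $R=\Sigma+\Z\delta$. We write $\bar\beta\in\Sigma$ for the gradient of $\beta\in R$. The simple roots are
\[
a_0=\delta-2\epsilon_1,\qquad a_i=\epsilon_i-\epsilon_{i+1}\quad(0<i<n),\qquad a_n=2\epsilon_n,
\]
so that $R^+=\Sigma^+\cup(\Sigma+\Z_{>0}\delta)$. The co-roots $a_i^\vee=a_i$ ($0<i<n$) and $a_n^\vee=\epsilon_n$ form a basis of $\Lambda$. We write $\lambda\leq\mu$ if $\mu-\lambda$ has non-negative coordinates in this basis.

Let $W$ be the Weyl group of $\Sigma$, with longest element $\sigma=-1$. The affine Weyl group is $\cW=\langle s_0,\ldots,s_n\rangle=W\ltimes\tau(\Lambda)$, where $\tau(\mu)\beta=\beta+(\mu\cdot\bar\beta)\delta$ and $s_0=s_{\epsilon_1}\tau(\epsilon_1)$. We put $R(w)=R^+\cap w^{-1}R^-$.

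Fix $q^{1/2}\in\C$ with $0<|q|<1$. Let $\cA=\C[x_1^{\pm1},\ldots,x_n^{\pm1}]$ and $x^{\lambda+k\delta}=q^kx^\lambda$. The group $\cW$ acts on $\cA$ by $w(x^\lambda)=x^{w\lambda}$, and on $\mathbf{T}=(\C^\times)^n$ in such a way that $(wf)(y)=f(w^{-1}y)$. Thus $\tau(\mu)y=q^{-\mu}y$. A point $y\in\mathbf{T}$ is \emph{regular} if its stabilizer $\cW_y$ is trivial.

\begin{lem}\label{stab}
The group $\cW_y$ is finite, and it is generated by the reflections $s_\beta$ with $y^\beta=1$.
\end{lem}
\begin{proof}
The group $\cW$ permutes the coordinates, and acts on each of them by the infinite dihedral group of maps $z\mapsto q^kz^{\pm1}$. After moving $y$ within its orbit, any two coordinates of $y$ are equal or lie in different dihedral orbits. Then $\cW_y$ is generated by the transpositions of equal coordinates and by the maps $z_i\mapsto q^k/z_i$ with $y_i^2=q^k$.
\end{proof}

Let $\mathbf{t}=(t_0,t_0^\vee,t,t_n,t_n^\vee)\in(\C^\times)^5$ be arbitrary. For $\beta\in R$ let $(t_\beta,t_{\beta/2})$ be $(t_0,t_0^\vee)$, $(t,1)$ or $(t_n,t_n^\vee)$, according as $\beta$ lies in $\cW a_0$, $\cW a_1$ or $\cW a_n$. We write $t_i=t_{a_i}$, and $t_u=\prod_{\alpha\in\Sigma^+\cap u\Sigma^-}t_\alpha$ for $u\in W$. Define
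\[
p_\beta^{\pm}=\bigl(1-(t_\beta t_{\beta/2})^{\pm1}x^{\beta/2}\bigr)\bigl(1+(t_\beta/t_{\beta/2})^{\pm1}x^{\beta/2}\bigr)\in\cA,\qquad
c_\beta=\frac{t_\beta^{-1}p_\beta^+}{1-x^\beta}.
\]
A direct computation gives
\begin{equation}\label{cminus}
c_{-\beta}=\frac{t_\beta\,p_\beta^-}{1-x^\beta}.
\end{equation}
The weight function of \cite{S1} is $\Delta=\prod_{\beta\in R^+}(t_\beta c_\beta)^{-1}$. We also put
\[
(a,b,c,d)=(q^{1/2}t_0t_0^\vee,\,-q^{1/2}t_0/t_0^\vee,\,t_nt_n^\vee,\,-t_n/t_n^\vee),\qquad
\gamma_0=\bigl(t_0t_nt^{2(n-i)}\bigr)_{i=1}^n.
\]
The dual parameters $\tilde{\mathbf{t}}$ arise by interchanging $t_0$ and $t_n^\vee$. We write $\tilde t_i$, $\tilde c_\beta$ and $\widetilde\Delta$ for the corresponding objects.

\begin{Def}
The double affine Hecke algebra $\cH=\cH(\mathbf{t})$ is generated by $\cA$ and $T_0,\ldots,T_n$, subject to the braid relations of $\cW$ and to
\begin{equation}\label{cross}
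(T_i-t_i)(T_i+t_i^{-1})=0,\qquad fT_i-T_i(s_if)=(t_i-c_{a_i})(f-s_if)\quad(f\in\cA).
\end{equation}
\end{Def}

In particular $x_{i+1}=T_ix_iT_i$ for $0<i<n$. Let $H$ be the subalgebra generated by $T_0,\ldots,T_n$, with its usual basis $\{T_w\}_{w\in\cW}$, and set
\[
J=T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1,\qquad Y_1=JT_0,\qquad Y_{i+1}=T_i^{-1}Y_iT_i^{-1}.
\]
We use the following results, see \cite{N}, \cite{Sa} and \cite[sect. 3, 7]{S1}. They hold over the ring of Laurent polynomials in $q^{1/2}$ and $\mathbf{t}$, and for all the parameter values considered here.

\smallskip
(H1) The $Y_i$ commute. Both $\{T_wx^\lambda\}_{w\in\cW,\lambda\in\Lambda}$ and $\{x^\lambda T_w\}_{w\in\cW,\lambda\in\Lambda}$ are bases of $\cH$, and $\{T_uY^\lambda\}_{u\in W,\lambda\in\Lambda}$ is a basis of $H$.

(H2) The assignment $T_i\mapsto t_i+c_{a_i}(s_i-1)$ embeds $\cH$ in $\C(x)\rtimes\cW$.

(H3) Put $\tT_0=x_1^{-1}J^{-1}$, $\tT_i=T_i$ and $\tilde x_i=Y_i^{-1}$ ($1\leq i\leq n$). Then $T_i\mapsto\tT_i$, $x_i\mapsto\tilde x_i$ defines an isomorphism $\cH(\tilde{\mathbf{t}})\to\cH(\mathbf{t})$. (The element $\tT_0$ is called $U_n$ in \cite{S1}.)
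\smallskip

The defining relations show that $\cH$ has an anti-involution $*$ which fixes $\cA$ pointwise and fixes $T_0,\ldots,T_n$. We put $\Theta=t_\sigma T_\sigma^{-1}$ and $h^\diamond=\Theta^{-1}h^*\Theta$.

\begin{lem}\label{diamond}
The anti-automorphism $\diamond$ fixes all $\tT_i$ and all $\tilde x_i$.
\end{lem}
\begin{proof}
As $\sigma$ is central in $W$, the element $T_\sigma$ commutes with $T_1,\ldots,T_n$. Moreover $T_\sigma=JT_{\sigma'}$, with $\sigma'$ the longest element of $\langle s_2,\ldots,s_n\rangle$, and $T_{\sigma'}$ commutes with $J$, $T_0$ and $x_1$. Therefore $Y_1^\diamond=J(T_0J)J^{-1}=Y_1$ and $\tT_0^\diamond=J(J^{-1}x_1^{-1})J^{-1}=\tT_0$. The recursion defining $Y_{i+1}$ gives the rest.
\end{proof}

\section{Non-symmetric quasi-polynomials and intertwiners}

Here we introduce the modules to be studied, and describe their invariant form algebraically. A vector $f$ in an $\cH$-module $N$ is an \emph{eigenvector with spectral point} $\eta\in\mathbf{T}$ if $\tilde x_if=\eta_if$ for all $i$. We write $N[\eta]$ for the generalized eigenspace. By (H3) and \eqref{cross},
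\begin{equation}\label{move}
\tT_iN[\eta]\subset N[\eta]+N[s_i\eta].
\end{equation}
Hence $N_{\rm fin}=\bigoplus_\eta N[\eta]$ is a submodule.

\begin{Def}
An $\cH$-module has simple spectrum if it is the direct sum of its generalized eigenspaces and these have dimension at most one.
\end{Def}

\emph{For the rest of the paper, $M$ is a module with simple spectrum, generated by an eigenvector $m\neq0$ with spectral point $\zeta$.}

\begin{rem}\label{examples}
{\bf (i)} The standard module $M(\zeta)=\cH/\sum_i\cH(\tilde x_i-\zeta_i)$ has the basis $\{\tT_w\}_{w\in\cW}$. The $\tilde x_i$ are triangular in this basis, with diagonal entries $(w\zeta)_i$. So for regular $\zeta$ we may take for $M$ any non-zero quotient of $M(\zeta)$.

{\bf (ii)} The polynomial representation $\cA$ is generated by $m=1$, with $\zeta=\gamma_0^{-1}$.

{\bf (iii)} For an affine Weyl group orbit $\mathcal{O}\subset\mathbb{R}^n$, Stokman \cite[thm. B]{S3} defines a family of $\cH$-actions on the space $\C[\mathcal{O}]=\bigoplus_{y\in\mathcal{O}}\C x^y$ of quasi-polynomials. It is free over $\cA$ of rank $|\mathcal{O}/\Lambda|$. It is an induced $\cH$-module, generated by $x^{y_0}$ with $y_0$ the point of $\mathcal{O}$ in the closed fundamental alcove. The Koornwinder quasi-polynomials $E_y^{\mathcal{O}}$ of \cite[thm. C]{S3} are defined when their eigenvalues are pairwise different. They form a joint eigenbasis of the operators $Y_i^*=\Theta Y_i\Theta^{-1}$, and $E_{y_0}^{\mathcal{O}}=x^{y_0}$. So whenever they are defined we may take $M=\C[\mathcal{O}]$ and $m=\Theta^{-1}x^{y_0}$.
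\end{rem}

By (H2) and (H3) we can regard $\cH$ as a subalgebra of $\C(\tilde x)\rtimes\cW$. We denote the group elements in this copy of $\cW$ by $\tilde w$. The intertwiners are
\[
S_i=\tT_i-\tilde t_i+\tilde c_{a_i}(\tilde x)=\tilde s_i\,\tilde c_{-a_i}(\tilde x),\qquad i=0,\ldots,n.
\]
Since $S_i(1-\tilde x^{a_i})\in\cH$, we can apply $S_i$ to an eigenvector with spectral point $\eta\neq s_i\eta$. The result is zero or has spectral point $s_i\eta$.

A \emph{walk} from $\eta$ is a sequence $(i_1,\ldots,i_k)$ such that the points $\eta_0=\eta$, $\eta_j=s_{i_j}\eta_{j-1}$ satisfy $\eta_j\neq\eta_{j-1}$. Equivalently, $\eta^{\beta_j}\neq1$ for the roots $\beta_j=s_{i_1}\cdots s_{i_{j-1}}a_{i_j}$. With $w=s_{i_k}\cdots s_{i_1}$ we have
\begin{equation}\label{Sw}
S_{i_k}\cdots S_{i_1}=\tilde w\prod_{j=1}^k\tilde c_{-\beta_j}(\tilde x).
\end{equation}
Right multiplication by $\prod_j(1-\tilde x^{\beta_j})$ turns this into an identity in $\cH$. So it may be applied to eigenvectors with spectral point $\eta$.

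\begin{lem}\label{walk}
If $\eta_k=\eta$, then $w=1$, and \eqref{Sw} acts on $M[\eta]$ by a scalar which does not change when the walk is reversed.
\end{lem}
\begin{proof}
The walk defines a gallery from the fundamental alcove to its image under $w^{-1}\in\cW_\eta$. The gallery crosses only the walls $\beta_j=0$, and none of these is a wall of $\cW_\eta$. By lemma \ref{stab}, $\cW_\eta$ is a reflection group, so it acts freely on its chambers. Hence $w=1$. A closed gallery crosses each wall equally often in the two directions, so the multiset $\{\beta_j\}$ is stable under negation. The scalar is $\prod_j\tilde c_{-\beta_j}(\eta)$, and reversal replaces the $\beta_j$ by their negatives.
\end{proof}

For $h\in\cH$ let $\ell(h)m$ be the component of $hm$ in $M[\zeta]=\C m$.

\begin{prop}\label{form}
Up to a scalar there is exactly one non-zero bilinear form on $M$ with $[hf,g]=[f,h^\diamond g]$ for all $h\in\cH$. It is symmetric, and it can be normalized by
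\[
[hm,h'm]=\ell(h'^\diamond h).
\]
\end{prop}
\begin{proof}
Different eigenspaces are orthogonal for such a form, by lemma \ref{diamond}. Hence $[hm,h'm]=\ell(h'^\diamond h)[m,m]$, which gives uniqueness. Existence and symmetry follow once we know that $\ell(h^\diamond)=\ell(h)$. Since $\ell(\tilde x^\lambda h)=\ell(h\tilde x^\lambda)=\zeta^\lambda\ell(h)$, it suffices to consider $h=\tT_{i_k}\cdots\tT_{i_1}$.

By \eqref{move}, $\tT_i$ acts on $M[\eta]$ by a scalar $d_i(\eta)$ if $s_i\eta=\eta$. Otherwise it acts by $d_i(\eta)+S_i$, with $d_i(\eta)=\tilde t_i-\tilde c_{a_i}(\eta)$. Thus $\ell(h)$ is a sum over the sequences $\zeta=\eta_0,\ldots,\eta_k=\zeta$ with $\eta_j\in\{\eta_{j-1},s_{i_j}\eta_{j-1}\}$. A sequence contributes the product of the $d_{i_j}(\eta_j)$ over the steps with $\eta_j=\eta_{j-1}$, times the scalar of the closed walk formed by the other steps. By lemma \ref{walk}, the reversed sequence makes the same contribution to $\ell(h^\diamond)$.
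\end{proof}

The radical $\Rad M$ of the form is the submodule spanned by the eigenvectors $f$ with $[f,f]=0$. The quotient $M/\Rad M$ is irreducible. Indeed, if $f=hm$ is an eigenvector with $[f,f]\neq0$, then $h^\diamond f$ has a non-zero component in $\C m$, so $f$ generates $M$.

\begin{Def}\label{Ew}
Let $\cW(\zeta)$ be the set of $w\in\cW$ such that $\zeta^\beta\neq1$ and $\tilde c_\beta(\zeta)\tilde c_{-\beta}(\zeta)\neq0$ for all $\beta\in R(w)$. For $w\in\cW(\zeta)$, with reduced expression $w=s_{i_k}\cdots s_{i_1}$, put
\[
E_w=\Bigl(\prod_{\beta\in R(w)}\tilde c_\beta(\zeta)^{-1}\Bigr)S_{i_k}\cdots S_{i_1}m,\qquad E_w'=\Theta E_w,\qquad
\omega(w)=\prod_{\beta\in R(w)}\frac{\tilde c_\beta(\zeta)}{\tilde c_{-\beta}(\zeta)}.
\]
\end{Def}

For a reduced expression the $\beta_j$ run through $R(w)$, so by \eqref{Sw} the choice of expression is immaterial. The number $\omega(w)$ is the value at $x=\zeta$ of the rational function $\widetilde\Delta(wx)/\widetilde\Delta(x)$.

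\begin{prop}\label{norm}
The $E_w$ \textup{(}$w\in\cW(\zeta)$\textup{)} form a basis of $M$ modulo $\Rad M$, and $[E_v,E_w]=\delta_{v,w}\,\omega(w)^{-1}$.
\end{prop}
\begin{proof}
If $v\zeta=w\zeta$ with $v,w\in\cW(\zeta)$, then reduced expressions of $w$ and $v^{-1}$ combine to a closed walk, so $v=w$. This gives the orthogonality. For $f\in M[\eta]$ with $s_i\eta\neq\eta$ we have
\begin{equation}\label{step}
[S_if,S_if]=[\tT_if,S_if]=[f,\tT_iS_if]=[f,S_i^2f]=\tilde c_{a_i}(\eta)\tilde c_{-a_i}(\eta)[f,f].
\end{equation}
Induction on the length now gives $[E_w,E_w]=\omega(w)^{-1}$.

It remains to show that the span of $\Rad M$ and the $E_w$ is stable under $\tT_i$. Let $w\in\cW(\zeta)$. If $s_iw\in\cW(\zeta)$, then $\tT_iE_w\in\C E_w+\C E_{s_iw}$ by \eqref{move}. Otherwise $R(s_iw)=R(w)\cup\{\beta\}$ with $\beta=w^{-1}a_i$, and $\beta$ violates one of the conditions in definition \ref{Ew}. If $\zeta^\beta=1$, then $\tT_iE_w\in\C E_w$. If not, then $S_iE_w\in\Rad M$ by \eqref{step}.
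\end{proof}

In the situation of remark \ref{examples}{\bf (iii)}, the $E_w'$ are therefore, up to normalization, the quasi-polynomials $E_y^{\mathcal{O}}$ which lie outside the radical.

\section{Harish-Chandra series and triangularity}

We now construct the series which enter the weight function, and locate their poles. For $u\in W$ we use the coordinates $z^{(u)}=(x^{ua_1^\vee},\ldots,x^{ua_n^\vee})$ on $\mathbf{T}$. Let $\cK_u=\cA\cdot\C[[z^{(u)}]]$ be the ring of formal power series in $z^{(u)}$ with the monomials inverted. Each $c_\beta$ expands as an invertible power series in $z^{(u)}$, with
\begin{equation}\label{const}
\text{constant term } t_\beta^{-1}\ \text{ if }\ \bar\beta\in u\Sigma^+,\qquad \text{constant term } t_\beta\ \text{ if }\ \bar\beta\in u\Sigma^-.
\end{equation}
For $\xi\in\mathbf{T}$ let $\cV_\xi=\bigoplus_{u\in W}\cK_ue_u$, with elements $F=\sum_uF_ue_u$. The group $\cW$ acts by
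\[
v(fe_u)=(vf)e_{vu}\quad(v\in W),\qquad \tau(\mu)(fe_u)=(u\xi)^\mu(\tau(\mu)f)e_u.
\]
The ring generated by $\cA$ and the $c_\beta^{\pm1}$ acts componentwise, and compatibly with $\cW$. So $\cV_\xi$ is an $\cH$-module by (H2). We put $\cV(\zeta)=\cV_{\gamma_0\zeta^{-1}}$.

We say that the monomial $x^{u\lambda}e_u$ has \emph{degree} $\lambda$. The action of $\cW$ preserves degrees. We order the monomials by letting $x^{u\lambda}e_u$ precede $x^{v\mu}e_v$ if $\lambda<\mu$, or if $\lambda=\mu$ and $l(u)>l(v)$. An operator acting termwise is \emph{triangular} if it maps each monomial to a multiple of itself plus later terms. The degrees occurring in an element are bounded below, and only finitely many monomials of degree $\geq\lambda$ precede a given one. Hence a triangular operator with non-zero diagonal entries has a triangular inverse.

\begin{prop}\label{tri}
The operator $\tilde x_i$ is triangular on $\cV(\zeta)$. Its diagonal entry at $x^{u\lambda}e_u$ is $(w\zeta)_i$, where $w=u\tau(\lambda)$.
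\end{prop}
\begin{proof}
Put $\cR(\beta)=c_\beta+(t_\beta-c_\beta)s_\beta$, so that $T_i=\cR(a_i)s_i$. By \cite[(4.2)]{S1}, $Y_i$ is a product, in a suitable order, of the operators
\[
\cR(\epsilon_i-\epsilon_k)\ (k>i),\qquad \cR(\epsilon_k-\epsilon_i)^{-1}\ (k<i),\qquad \cR(\epsilon_i+\epsilon_k)\ (k\neq i),
\]
together with $\cR(2\epsilon_i)$, $\cR(\delta+2\epsilon_i)$ and $\tau(\epsilon_i)$.

Let $\alpha=\bar\beta\in\Sigma^+$. The reflection $s_\beta$ maps $x^{u\lambda}e_u$ to a multiple of $x^{s_\alpha u\lambda}e_{s_\alpha u}$. If $u^{-1}\alpha<0$, this is a later monomial, since $l(s_\alpha u)<l(u)$. If $u^{-1}\alpha>0$, then $t_\beta-c_\beta$ has no constant term in $\cK_{s_\alpha u}$, by \eqref{const}. So $\cR(\beta)$ is triangular, with diagonal entry $t_\beta^{-\operatorname{sgn}(u^{-1}\alpha)}$.

Write $u^{-1}\epsilon_i=\pm\epsilon_j$. The signs of the $2(n-1)$ roots $u^{-1}(\epsilon_i+\epsilon_k)$ and $u^{-1}(\epsilon_i-\epsilon_k)$ ($k\neq i$) add up to $\pm2(n-j)$. The factors $\cR(\cdot)^{\pm1}$ therefore contribute $(t_0t_nt^{2(n-j)})^{\mp1}=(u\gamma_0^{-1})_i$ to the diagonal entry of $Y_i$. The factor $\tau(\epsilon_i)$ contributes $(u(q^\lambda\gamma_0\zeta^{-1}))_i$. The product is $(w\zeta)_i^{-1}$.
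\end{proof}

Choose $\varphi\in\cA$ which vanishes at $\zeta$ and at no other point of the countable set $\cW\zeta$, and put $A=\varphi(\tilde x)$. We abbreviate $\cV=\cV(\zeta)$ and $\cV'=\cV(\zeta^{-1})$. Note that $\zeta^{-1}=\sigma\zeta$ lies in $\cW\zeta$.

\begin{cor}\label{fit}
For large $k$ we have $\cV[\zeta]=\ker A^k$ and $\cV=\cV[\zeta]\oplus A^k\cV$. Moreover $\dim\cV[\zeta]=|\cW_\zeta|$. The same holds for $\cV'$.
\end{cor}
\begin{proof}
The triangular operator $A$ has $|\cW_\zeta|$ zero diagonal entries. Choose $\lambda_\pm\in\Lambda$ such that their degrees $\lambda$ satisfy $\lambda_-\leq\lambda\leq\lambda_+$. Let $U_1$ consist of the elements supported in degrees $\geq\lambda_-$, and let $U_2\subset U_1$ consist of those without terms of degree $\leq\lambda_+$. Then $A$ is bijective on $\cV/U_1$ and on $U_2$. So $A^k$ has isomorphic kernels, and isomorphic cokernels, on $\cV$ and on the finite-dimensional space $U_1/U_2$. The kernels and the images of the $A^k$ thus stabilize. Fitting's argument gives $\cV=\ker A^k\oplus A^k\cV$, and $\dim\ker A^k=|\cW_\zeta|$.

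Finally, the spectral point of an eigenvector is given by the diagonal entries at any minimal monomial of its support. Hence $\zeta$ is the only spectral point occurring in $\ker A^k$.
\end{proof}

For regular $\zeta$ the monomials with diagonal entries $\zeta_i$ are $e_1\in\cV$ and $e_\sigma\in\cV'$. This justifies the following definition.

\begin{Def}\label{HC}
For regular $\zeta$, the monic Harish-Chandra series are the unique eigenvectors $\Phi\in\cV$ and $\Phi'\in\cV'$ with spectral point $\zeta$ of the form
\[
\Phi=e_1+(\text{terms of degree}>0),\qquad \Phi'=e_\sigma+(\text{later terms}).
\]
\end{Def}

Their coefficients are found one after the other from the eigenvalue equations. To find the coefficient of $x^{u\lambda}e_u$ in $\Phi$ one divides by $\zeta_i-(u\tau(\lambda)\zeta)_i$, for any $i$ for which this number is non-zero.

For $u\in W$ we set
\[
R_u^+=\{\beta\in R^+\mid\bar\beta\in u\Sigma^+\},\qquad P_u^\pm=\prod_{\beta\in R_u^+}p_\beta^\pm.
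\]
As $|q|<1$, the $P_u^\pm$ are entire functions of $z^{(u)}$, with value one at the origin.

\begin{prop}\label{poles}
Let $F\in(\cV_\xi)_{\rm fin}$ and $u\in W$. Then $P_u^-F_u$ is a monomial times an entire function of $z^{(u)}$.
\end{prop}
\begin{proof}
The space $HF$ is finite-dimensional by (H1). Arrange a basis of it in a column $\mathbf{G}$, so that $(T_i-t_i)\mathbf{G}=B_i\mathbf{G}$ for constant matrices $B_i$. Then $s_i\mathbf{G}=(I+c_{a_i}^{-1}B_i)\mathbf{G}$, and applying $s_i$ gives $\mathbf{G}=(I+c_{-a_i}^{-1}B_i)s_i\mathbf{G}$. Iteration along a reduced expression $w=s_{i_1}\cdots s_{i_l}$ yields the quantum Knizhnik-Zamolodchikov equation
\begin{equation}\label{KZ}
\mathbf{G}=(I+c_{-\beta_1}^{-1}B_{i_1})\cdots(I+c_{-\beta_l}^{-1}B_{i_l})\,w\mathbf{G},
\end{equation}
where the $\beta_j=s_{i_1}\cdots s_{i_{j-1}}a_{i_j}$ are the distinct elements of $R^+\cap wR^-$.

Take $w=\tau(ku\kappa)$, with $k\geq1$ and $\kappa=(n,n-1,\ldots,1)$. Then all $\beta_j$ lie in $R_u^+$, and $w$ multiplies each coordinate of $z=z^{(u)}$ by $q^k$. Multiply the $u$-component of $\mathbf{G}$ by a monomial, so as to obtain a column $g$ of power series. Then \eqref{KZ} becomes
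\begin{equation}\label{qdiff}
g(z)=L_k(z)\,g(q^kz).
\end{equation}
By \eqref{cminus}, the matrix $L_k\prod_jp_{\beta_j}^-$ is polynomial in $z$. So $L_k$ is holomorphic near the origin, and $P_u^-L_k$ is entire.

Let $g^{(j)}$ and $L^{(j)}$ be the homogeneous parts of total degree $j$ of $g$ and $L_1$. Then
\[
(I-q^jL^{(0)})g^{(j)}=\sum_{i<j}q^iL^{(j-i)}g^{(i)}.
\]
Let $\|\cdot\|$ denote the sum of the moduli of all coefficients, and choose $C,\rho>0$ with $\|L^{(j)}\|\leq C\rho^j$. The numbers $y_j=\rho^{-j}\|g^{(j)}\|$ satisfy $y_j\leq2C\sum_{i<j}y_i$ for large $j$, so they grow at most geometrically. Hence $g$ converges near the origin. Letting $k$ grow in \eqref{qdiff}, we see that $P_u^-g$ is holomorphic on arbitrarily large polydiscs.
\end{proof}

\section{The constant term pairing}

The aim of this section is to express $\ell$ as a matrix coefficient of $\cV$. Componentwise multiplication $\cV_\xi\times\cV_{\xi'}\to\cV_{\xi\xi'}$ is $\cW$-equivariant. For $F\in\cV_{(1,\ldots,1)}$ let $\ct(F)$ be the sum of the constant terms of the $F_u$. This functional is $\cW$-invariant. We define
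\[
\Omega=\sum_{u\in W}\Omega_ue_u\in\cV_{\gamma_0^{-2}},\qquad \Omega_u=t_u^{-2}\,P_u^-/P_u^+.
\]

\begin{lem}\label{inv}
The element $c_{a_i}\Omega$ is $s_i$-invariant, for $i=0,\ldots,n$.
\end{lem}
\begin{proof}
The involution $s_i$ interchanges the components $u$ and $u'=s_{\bar a_i}u$. It therefore suffices to show that it maps $c_{a_i}\Omega_ue_u$ to $c_{a_i}\Omega_{u'}e_{u'}$ when $\bar a_i\in u\Sigma^+$. In that case $s_i$ maps $R_u^+\setminus\{a_i\}$ onto $R_{u'}^+$. By \eqref{cminus} we have $c_{a_i}p_{a_i}^-/p_{a_i}^+=t_i^{-2}c_{-a_i}$. Hence
\[
s_i(c_{a_i}\Omega_u)=\Bigl(\frac{t_{u'}}{t_it_u}\Bigr)^2c_{a_i}\Omega_{u'}.
\]
For $i\geq1$ we have $t_{u'}=t_it_u$ and $s_ie_u=e_{u'}$, as required.

For $i=0$ we have $u^{-1}\epsilon_1=-\epsilon_j$ for some $j$, and so $s_0e_u=(t_0t_nt^{2(n-j)})^2e_{u'}$. The maps $u^{-1}$ and $u'^{-1}$ agree on the positive roots other than $2\epsilon_1$ and the $\epsilon_1\pm\epsilon_k$. The root $2\epsilon_1$ is made negative by $u^{-1}$ only. Of the roots $\epsilon_1\pm\epsilon_k$, exactly $2(n-j)+j-1$ are made negative by $u^{-1}$, and $j-1$ by $u'^{-1}$. Thus $t_u/t_{u'}=t_nt^{2(n-j)}$, and the two constants cancel.
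\end{proof}

For $F\in\cV$ and $G\in\cV'$ the product $FG\Omega$ lies in $\cV_{(1,\ldots,1)}$. We put
\[
(F,G)=\ct(FG\Omega),\qquad [F,G]=(F,\Theta G).
\]

\begin{prop}\label{adj}
For $h\in\cH$ we have $(hF,G)=(F,h^*G)$ and $[hF,G]=[F,h^\diamond G]$. The pairing $[\cdot,\cdot]$ restricts to a perfect pairing between $\cV[\zeta]$ and $\cV'[\zeta]$.
\end{prop}
\begin{proof}
The first identity is clear for $h\in\cA$. Furthermore,
\[
(T_iF,G)-(F,T_iG)=\ct\Bigl(\bigl((s_iF)G-F(s_iG)\bigr)c_{a_i}\Omega\Bigr).
\]
This vanishes, since by lemma \ref{inv} the argument of $\ct$ changes sign under $s_i$. The second identity follows from the first.

Both pairings are non-degenerate, because $\Omega_u$ is a unit of $\cK_u$. As $A^\diamond=A$, the space $\cV[\zeta]$ is orthogonal to $A^k\cV'$, and $\cV'[\zeta]$ is orthogonal to $A^k\cV$. Now use corollary \ref{fit}.
\end{proof}

\begin{prop}\label{coef}
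There exist $\Phi\in\cV[\zeta]$ and $\Phi'\in\cV'[\zeta]$ such that
\[
[h\Phi,\Phi']=\ell(h),\qquad h\in\cH.
\]
If $\zeta$ is regular, then the monic Harish-Chandra series have this property.
\end{prop}
\begin{proof}
\emph{Regular $\zeta$.} The module $M(\zeta)$ has simple spectrum, and it maps onto both $M$ and $\cH\Phi$. So $h\Phi-\ell(h)\Phi$ is a sum of eigenvectors with spectral points other than $\zeta$. It follows that $[h\Phi,\Phi']=\ell(h)[\Phi,\Phi']$.

We have $T_i^{-1}=c_{a_i}s_i+t_i^{-1}-c_{a_i}$. If $i\geq1$ and $l(s_iu)>l(u)$, then \eqref{const} shows that $T_i^{-1}e_u=t_ie_{s_iu}$ up to terms of degree $>0$. Thus $\Theta\Phi=t_\sigma^2e_\sigma$ up to such terms. All terms of $\Phi'$ and $\Omega$ have degree $\geq0$. Hence $[\Phi,\Phi']=(\Theta\Phi,\Phi')=t_\sigma^2t_\sigma^{-2}=1$.

\emph{Arbitrary $\zeta$.} We first use a filtration of Jantzen type to show that the irreducible module $\overline M=M/\Rad M$ is a subquotient of $\cV_{\rm fin}$.

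Let $\zeta_\varepsilon=(\zeta_j(1+\varepsilon)^j)_{j=1}^n$. Let $\mathsf{M}$ and $\mathsf{V}$ be the modules $M(\zeta_\varepsilon)$ and $\cV(\zeta_\varepsilon)$ formed with coefficients in $\C[[\varepsilon]]$. For every $\beta\in R$, the element $\zeta_\varepsilon^\beta$ is transcendental over $\C$. So over $\C((\varepsilon))$ the point $\zeta_\varepsilon$ is regular and all intertwiners are invertible. Consequently $\mathsf{M}\otimes\C((\varepsilon))$ is irreducible.

Proposition \ref{tri} and corollary \ref{fit} hold over $\C((\varepsilon))$ with the same proofs, so there is a monic Harish-Chandra series for $\zeta_\varepsilon$. In its recursion we can divide by a unit of $\C[[\varepsilon]]$ at every monomial $x^{u\lambda}e_u$ with $u\tau(\lambda)\notin\cW_\zeta$. Only finitely many monomials remain, so some power of $\varepsilon$ times the series lies in $\mathsf{V}$. This eigenvector defines a homomorphism $\mathsf{M}\to\mathsf{V}$. It is injective, by the irreducibility just noted. Put $\mathsf{M}^k=\mathsf{M}\cap\varepsilon^k\mathsf{V}$. Then $\bigcap_k\mathsf{M}^k=0$, and $\mathsf{M}^k/\mathsf{M}^{k+1}$ embeds in $\varepsilon^k\mathsf{V}/\varepsilon^{k+1}\mathsf{V}\simeq\cV$.

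The spans of the $\tT_w$ of bounded length are free of finite rank, are stable under the $\tilde x_i^{\pm1}$, and exhaust $\mathsf{M}$. So the image of $\mathsf{M}^k/\mathsf{M}^{k+1}$ lies in $\cV_{\rm fin}$. By Hensel's lemma applied to these spans, the generalized eigenspace decomposition of $\mathsf{M}/\varepsilon\mathsf{M}=M(\zeta)$ lifts to a decomposition $\mathsf{M}=\bigoplus_\eta\mathsf{M}[\eta]$, which every submodule inherits. The summand $\mathsf{M}[\zeta]$ is free of rank $|\cW_\zeta|$.

We now use Chevalley's lemma: in a finitely generated $\C[[\varepsilon]]$-module $X$, a decreasing sequence of submodules with zero intersection eventually lies in $\varepsilon X$. Thus $\mathsf{M}^k\cap\mathsf{M}[\zeta]\subset\varepsilon\mathsf{M}$ for large $k$. Let $\pi:\mathsf{M}\to M(\zeta)\to\overline M$ be the natural surjection. For large $k$ the submodule $\pi(\mathsf{M}^k)$ does not contain $m$, so it is zero. Take the largest $k$ with $\pi(\mathsf{M}^k)=\overline M$. Then $\pi$ induces a surjection from $N=\mathsf{M}^k/\mathsf{M}^{k+1}\subset\cV_{\rm fin}$ onto $\overline M$.

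Choose $\Phi\in N[\zeta]$ with $\pi\Phi=m$. By proposition \ref{adj} there is $\Phi'\in\cV'[\zeta]$ such that $[F,\Phi']=[\pi F,m]$ for all $F\in N[\zeta]$. Both sides vanish on $N[\eta]$ for $\eta\neq\zeta$, so the equality holds on $N$. Now take $F=h\Phi$.
\end{proof}

\section{Bi-orthogonality relations and diagonal terms}

We can now define the weight functions. Fix $\Phi$ and $\Phi'$ as in proposition \ref{coef}, monic if $\zeta$ is regular. Choose generators $m_j=h_jm$ ($h_j\in\cH$, $j=1,\ldots,\nu$) of $M$ as an $\cA$-module. By (H1), the vectors $T_um$ ($u\in W$) will do. For $M=\C[\mathcal{O}]$ one can take the quasi-monomials $x^y$, with $y$ running through representatives of $\mathcal{O}/\Lambda$. If $f=\sum_jf_jm_j$ with $f_j\in\cA$, we write $\mathbf{f}$ for the column $(f_j)$.

For $u\in W$ we define the $\nu\times\nu$ matrix
\begin{equation}\label{weight}
\bD_u=t_u^{-2}\,\frac{P_u^-}{P_u^+}\,\Bigl((h_j\Phi)_u\,(h_k\Phi')_u\Bigr)_{j,k=1}^{\nu}.
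\end{equation}
Let $\theta_\beta\geq1$ be the largest of the four numbers $|t_\beta^{\pm2}t_{\beta/2}^{\pm2}|$, and put
\[
D_u=\{r\in\mathbb{R}_{>0}^n\mid\theta_\beta|r^\beta|<1\ \text{ for all }\beta\in R_u^+\}.
\]
This set is never empty, since it contains every $r$ whose coordinates $z^{(u)}$ are small enough. We write $\mathbb{T}$ for the unit circle, and $d^\times x=(2\pi i)^{-n}\prod_jdx_j/x_j$.

\begin{thm}\label{main}
Let $0<|q|<1$ and $\mathbf{t}\in(\C^\times)^5$. Let $M$ be an $\cH$-module with simple spectrum, generated by an eigenvector with spectral point $\zeta$.

{\bf (i)} The matrix $P_u^+P_u^-\bD_u$ is holomorphic on $\mathbf{T}$. For $r_u\in D_u$ \textup{(}$u\in W$\textup{)}, the formula
\begin{equation}\label{int}
\langle f,g\rangle=\sum_{u\in W}\int_{r_u\mathbb{T}^n}\mathbf{f}(x)^{\mathsf T}\bD_u(x)\,\mathbf{g}(x)\,d^\times x
\end{equation}
defines a symmetric bilinear form on $M$, which depends only on $M$ and $m$. It satisfies $\langle hf,g\rangle=\langle f,h^*g\rangle$ for $h\in\cH$, and its radical is $\Rad M$.

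{\bf (ii)} For $v,w\in\cW(\zeta)$ we have
\begin{equation}\label{bior}
\langle E_v,E_w'\rangle=\frac{\delta_{v,w}}{\omega(w)}=\delta_{v,w}\,\frac{\widetilde\Delta(x)}{\widetilde\Delta(wx)}\bigg|_{x=\zeta}.
\end{equation}
The transform $(\mathcal{F}f)(w)=\langle f,E_w'\rangle$ is a bijection from $M/\Rad M$ onto the space of finitely supported functions on $\cW(\zeta)$. Its inverse is
\[
\mathcal{G}\psi=\sum_{w\in\cW(\zeta)}\psi(w)\,\omega(w)\,E_w.
\]

{\bf (iii)} Suppose that
\begin{equation}\label{small}
|q|\,\theta_{a_0}\,\theta_{a_1}^{2(n-1)}\,\theta_{a_n}<1.
\end{equation}
Then $D=\bigcap_uD_u$ is non-empty. For $r\in D$ and $\bD=\sum_u\bD_u$ we have
\[
\langle f,g\rangle=\int_{r\mathbb{T}^n}\mathbf{f}(x)^{\mathsf T}\bD(x)\,\mathbf{g}(x)\,d^\times x.
\]
The matrix $\bD$ is symmetric, and it is the only continuous matrix function on $r\mathbb{T}^n$ for which this holds for all $\mathbf{f},\mathbf{g}\in\cA^\nu$.
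\end{thm}
\begin{proof}
{\it Proof of} {\bf (i)} The vectors $h_j\Phi$ and $h_k\Phi'$ lie in $\cV_{\rm fin}$ and $\cV'_{\rm fin}$. By proposition \ref{poles}, each entry of $P_u^+P_u^-\bD_u$ is a monomial times an entire function of $z^{(u)}$. In these coordinates $r_u\mathbb{T}^n$ is the distinguished boundary of a closed polydisc. On that polydisc $\theta_\beta|x^\beta|<1$ for all $\beta\in R_u^+$, so $P_u^+P_u^-$ has no zeros there. Hence the $u$-th integral in \eqref{int} is the constant term of its integrand in $\cK_u$.

Put $h=\sum_jf_jh_j$ and $h'=\sum_kg_kh_k$, so that $f=hm$ and $g=h'm$. The right-hand side of \eqref{int} is then $(h\Phi,h'\Phi')$. By propositions \ref{adj}, \ref{coef} and \ref{form},
\[
(h\Phi,h'\Phi')=[h\Phi,\Theta^{-1}h'\Phi']=\ell\bigl((\Theta^{-1}h')^\diamond h\bigr)=[f,\Theta^{-1}g].
\]
So $\langle f,g\rangle=[f,\Theta^{-1}g]$, whatever choices were made. The remaining assertions follow from $\Theta^\diamond=\Theta$ and $h^*=\Theta h^\diamond\Theta^{-1}$.

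{\it Proof of} {\bf (ii)} We now have $\langle f,E_w'\rangle=[f,E_w]$, so proposition \ref{norm} applies.

{\it Proof of} {\bf (iii)} We have $\delta=a_0+2(a_1+\cdots+a_{n-1})+a_n$. So by \eqref{small} there is an $r$ with $\theta_{a_i}|r^{a_i}|<1$ for $i=0,\ldots,n$. The expansion of a root $\beta\in R^+$ in simple roots involves some $a_i\in\cW\beta$, as one sees from the list of roots. For this $i$ we get $\theta_\beta|r^\beta|\leq\theta_{a_i}|r^{a_i}|<1$. Thus $r\in D$.

For any $r\in D$ we may take all $r_u$ equal to $r$ in \eqref{int}. The integral of $x^\lambda\bD_{jk}$ over $r\mathbb{T}^n$ is $\langle x^\lambda m_j,m_k\rangle$, which is symmetric in $j$ and $k$. A continuous function is determined by its Fourier coefficients, and this gives the symmetry and the uniqueness.
\end{proof}

For the polynomial representation half of the poles disappear.

\begin{cor}\label{pol}
Let $\gamma_0$ be regular, and take $M=\cA$ and $m=1$.

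{\bf (i)} Without any bounds on $t,a,b,c,d$, the relations \eqref{bior} hold for
\[
\langle f,g\rangle=\sum_{u\in W}\int_{r_u\mathbb{T}^n}f(x)g(x)\,\Phi_u(x)\Omega_u(x)\,d^\times x.
\]
If $t,a,b,c,d$ have moduli less than one, then all the tori may be replaced by $\mathbb{T}^n$.

{\bf (ii)} Under the assumptions of \cite[sect. 8]{S1} we have
\begin{equation}\label{expand}
\sum_{u\in W}\Phi_u\Omega_u=\Delta\Big/\int_{\mathbb{T}^n}\Delta\,d^\times x,
\end{equation}
and theorem \ref{main}{\bf (ii)} becomes \cite[thm. 8.10]{S1}.
\end{cor}
\begin{proof}
{\bf (i)} Here $\cV'=\cV_{(1,\ldots,1)}$. The vector $\sum_ue_u$ is $\cW$-invariant, so $T_i$ acts on it by $t_i$. It therefore equals $\Phi'$. With $\nu=1$ and $h_1=1$ we get $\bD_u=\Phi_u\Omega_u$. By proposition \ref{poles}, $P_u^+\bD_u$ is entire in $z^{(u)}$. Under the stated bounds $P_u^+$ has no zeros in the closed unit polydisc.

{\bf (ii)} The non-degenerate form $\int_{\mathbb{T}^n}fg\Delta\,d^\times x$ is $*$-invariant. This is \cite[prop. 8.3]{S1}, after the substitution $x\mapsto x^{-1}$ in the second argument. By the uniqueness in proposition \ref{form} it is a multiple of $\langle\cdot,\cdot\rangle$. Since $\langle1,1\rangle=1$, comparison of Fourier coefficients gives \eqref{expand}. It also follows that $\Rad\cA=0$.

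We now use the notation of \cite{S1}, and write $w\zeta=\gamma_\lambda^{-1}$. By \cite[prop. 7.8]{S1} and induction on the length, $E_w=E(\gamma_\lambda;\cdot)$. The polynomials $E_w'(x)$ and $E'(\gamma_\lambda^{-1};x^{-1})$ are orthogonal to all $E_v$ with $v\neq w$, so they are proportional. Both equal one at the normalization point $x_0^{-1}$, because $c_{a_i}(x_0^{-1})=0$ for $i\geq1$ gives $(\Theta f)(x_0^{-1})=f(x_0^{-1})$. Finally, $\omega(w)$ equals the ratio of residues $\widetilde w(\gamma_\lambda^{-1})/\widetilde w(\gamma_0^{-1})$. Indeed, by the proof of \cite[prop. 8.9]{S1}, the two satisfy the same recursion under simple reflections.
\end{proof}

\section{Symmetric quasi-polynomials and positivity}

For symmetric vectors some poles cancel, and the integration can be moved to the compact torus. In this section $M$ is irreducible, and we assume that
\begin{equation}\label{range}
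|q|<|t^2|,\,|a|,\,|b|,\,|c|,\,|d|<1.
\end{equation}
Then $|t_n^2|=|cd|<1$, so the Poincar\'e polynomial
\[
K=\sum_{u\in W}t_u^2=\prod_{i=0}^{n-1}(1+t_n^2t^{2i})(1+t^2+\cdots+t^{2i})
\]
is non-zero. The idempotent $C_+=K^{-1}\sum_{u\in W}t_uT_u$ is fixed by $\diamond$, and $T_iC_+=C_+T_i=t_iC_+$ for $i\geq1$. Hence the forms $\langle\cdot,\cdot\rangle$ and $[\cdot,\cdot]$ agree on $M^+=C_+M$. For $w\in\cW(\zeta)$ we put
\[
E_w^+=C_+E_w,\qquad \omega_+(w)=\sum_{v\in Ww\cap\cW(\zeta)}\omega(v).
\]

\begin{lem}\label{symnorm}
The vector $E_w^+$ depends only on the coset $Ww$. The non-zero $E_w^+$, one for each coset, form an orthogonal basis of $M^+$, and they satisfy $\langle E_w^+,E_w^+\rangle=\omega_+(w)^{-1}$.
\end{lem}
\begin{proof}
Suppose that $i\geq1$, $s_iw\in\cW(\zeta)$ and $l(s_iw)>l(w)$. Then $w\in\cW(\zeta)$ and $E_{s_iw}=E_w+\tilde c_{a_i}(w\zeta)^{-1}(T_i-t_i)E_w$, so $E_{s_iw}^+=E_w^+$. Descending to the shortest element of the coset gives the first claim.

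By the proof of proposition \ref{norm}, the span of the $E_v$ with $v\in Ww\cap\cW(\zeta)$ is stable under $T_1,\ldots,T_n$. This gives the orthogonality. For such $v$ we have $[E_w^+,E_v]=[E_w^+,E_w^+]$, and hence $E_w^+=[E_w^+,E_w^+]\sum_v\omega(v)E_v$. Now apply $C_+$.
\end{proof}

The module $M^+$ is finitely generated over $\cA^W$, since $M$ is and since $\cA^W$ commutes with $C_+$. Choose generators $m_j=h_jm$ ($j=1,\ldots,\nu$) of $M^+$ over $\cA^W$, with $h_j\in C_+\cH$. For $f\in M^+$ we now take the column $\mathbf{f}$ in $(\cA^W)^\nu$. Put $Q=\prod_{\alpha\in\Sigma^+}\prod_{k\geq1}p^-_{\alpha+k\delta}$ and
\[
\mathbf{Z}=\frac{Q}{t_\sigma^2P_1^+}\prod_{\alpha\in\Sigma^+}(1-x^\alpha)\,\Bigl((h_j\Phi)_1(h_k\Phi')_1\Bigr)_{j,k=1}^\nu,\qquad
\bD_+(x)=\frac{K}{|W|}\sum_{u\in W}\mathbf{Z}(ux).
\]

\begin{thm}\label{sym}
{\bf (i)} The matrix $\bD_+$ is holomorphic near $\mathbb{T}^n$, and
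\[
\langle f,g\rangle=\int_{\mathbb{T}^n}\mathbf{f}(x)^{\mathsf T}\bD_+(x)\,\mathbf{g}(x)\,d^\times x,\qquad f,g\in M^+.
\]

{\bf (ii)} Suppose moreover that $q^{1/2}$, $\mathbf{t}$ and $\zeta$ are real, and that $\omega(w)>0$ for all $w\in\cW(\zeta)$. Choose the $m_j$ in the real span $M_{\mathbb{R}}$ of the $E_w$. Then $\bD_+(x)$ is real, symmetric and positive semi-definite for all $x\in\mathbb{T}^n$. The non-zero $E_w^+$ give a complete orthogonal system, with quadratic norms $\omega_+(w)^{-1}$, in the $W$-invariant part of the Hilbert space $L^2(\mathbb{T}^n,\C^\nu;\bD_+d^\times x)$.
\end{thm}
\begin{proof}
{\bf (i)} Let $F=h_j\Phi$ or $F=h_k\Phi'$. Then $c_{a_i}(s_i-1)F=(T_i-t_i)F=0$ for $i\geq1$, so $F$ is $W$-invariant. In particular $F_1=\sigma F_\sigma$. Since $Q=\sigma P_\sigma^-$, proposition \ref{poles} for $u=\sigma$ shows that $QF_1$ is a monomial times an entire function of $z^{(1)}$. The same then holds for the entries of $P_1^+Q\mathbf{Z}$. In terms of $q$-shifted factorials,
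\[
P_1^+Q=\prod_{i<j}\prod_{\pm}\bigl(t^2x_ix_j^{\pm1},qt^{-2}x_ix_j^{\pm1};q\bigr)_\infty\prod_{i=1}^n\prod_{y\in\{a,b,c,d\}}\bigl(yx_i,qx_i/y;q\bigr)_\infty.
\]
By \eqref{range} this has no zeros in the closed unit polydisc of the coordinates $z^{(1)}$. So $\mathbf{Z}$ is holomorphic near $\mathbb{T}^n$, and integration of $\mathbf{f}^{\mathsf T}\mathbf{Z}\mathbf{g}$ over $\mathbb{T}^n$ gives its constant term in $\cK_1$.

Let $\mathcal{C}=\prod_{\alpha\in\Sigma^+}t_\alpha c_{-\alpha}$. The sum $\sum_{u\in W}u\mathcal{C}$ is constant by an identity of Macdonald, see \cite[lem. 8.1]{S1}. By \eqref{const} the constant is $K$. Both $c_{a_i}\mathcal{C}$ and $c_{a_i}\Omega$ are $s_i$-invariant for $i\geq1$, so $\Omega/\mathcal{C}$ is $W$-invariant. With $h=\sum_jf_jh_j$ and $h'=\sum_kg_kh_k$, the element $X=(h\Phi)(h'\Phi')\Omega/\mathcal{C}$ is therefore $W$-invariant. By \eqref{cminus}, $X_1=\mathbf{f}^{\mathsf T}\mathbf{Z}\mathbf{g}$.

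As in the proof of theorem \ref{main}, $\langle f,g\rangle=(h\Phi,h'\Phi')=\ct(\mathcal{C}X)$. Since $X_u=uX_1$, this is the constant term of $\sum_u(u^{-1}\mathcal{C})X_1=KX_1$. Averaging the resulting integral over $W$ gives the formula.

{\bf (ii)} The space $M_{\mathbb{R}}$ is stable under the $\tT_i^{\pm1}$ and the $\tilde x_i^{\pm1}$, by the proof of proposition \ref{norm}. Since $x_1^{-1}=\tT_0J$ and $x_{i+1}=T_ix_iT_i$, it is stable under the $x_i^{\pm1}$ as well. In particular the $m_j$ can be chosen as stated. The form $[\cdot,\cdot]$ is positive definite on $M_{\mathbb{R}}$.

The elements $\psi\in\cA^W$ with real coefficients are real on $\mathbb{T}^n$, because $-1\in W$. They are uniformly dense in the real, continuous, $W$-invariant functions. The integral of $\psi\,(\bD_+)_{jk}$ equals $\langle\psi m_j,m_k\rangle$, which is real and symmetric in $j$ and $k$. So $\bD_+$ is real and symmetric. For $y\in\mathbb{R}^\nu$ and $f=\psi\sum_jy_jm_j$ we have
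\[
\int_{\mathbb{T}^n}\psi^2\,y^{\mathsf T}\bD_+y\;d^\times x=[f,f]\geq0.
\]
By density it follows that $y^{\mathsf T}\bD_+y\geq0$ on $\mathbb{T}^n$. Finally, $(\cA^W)^\nu$ is dense in the $W$-invariant part of the $L^2$-space, so lemma \ref{symnorm} completes the proof.
\end{proof}

\begin{rem}
The hypotheses of theorem \ref{sym}{\bf (ii)} hold for $M=M(\zeta)$ on a non-empty open set of the $n+6$ real parameters $(q^{1/2},\mathbf{t},\zeta)$. Indeed, let $0<q<1$ and let $\zeta$ be real and regular. The numbers $\zeta^\beta$ stay away from one, locally uniformly in $(q,\zeta)$. So $\tilde c_\beta(\zeta)\to1$ uniformly in $\beta\in R$ as $\mathbf{t}\to(1,\ldots,1)$. For real $\mathbf{t}$ near that point we therefore have $\cW(\zeta)=\cW$ and $\omega>0$, and $M(\zeta)$ is irreducible. Condition \eqref{range} then holds as soon as $t<1$ and $t_n<t_n^\vee<t_n^{-1}$.
\end{rem}

\end{document}
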